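# Key-Optimal Authentication for QKD-Secured Blockchains: A Relayed Short-Tag Architecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A blockchain secured by quantum key distribution (QKD) pays for authentication with secret key. Existing designs use full-length tags on every link, so one all-to-all round among $N$ nodes with forgery probability $\epsilon$ costs about $N^2\log_2(1/\epsilon)$ key bits. We determine how much key is necessary. With up to $f$ Byzantine nodes and $N\ge 3f+1$, the optimal cost as $\epsilon\to0$ is
$$(1+o(1))\,\frac{N(N-1)}{N-1-f}\,\log_2\frac1\epsilon ,$$
and the coefficient is at most $3N/2$. Our protocol uses tags that are individually easy to forge, and each receiver adds up the evidence relayed by its peers. The matching lower bound covers all interactive protocols with pairwise keys. We build an information-theoretically secure ledger on this layer. Its key demand does not depend on the transaction rate, and its fault-free cost per confirmation is asymptotically within a factor two of optimal. Against static corruptions, the cost is $O(N\log(N/\epsilon))$ for every network size.

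## I. Introduction

A consortium blockchain lets mutually distrustful nodes maintain a common ledger. Quantum computers threaten the signatures on which most ledgers rely. Post-quantum signatures answer this threat under new hardness assumptions. QKD needs no such assumption, because its pairwise keys yield unconditionally secure Wegman–Carter tags [1]. Those tags consume key, however, and key is scarce.

Li, Mao and Guo [2] recently combined Byzantine consensus with a star of twin-field QKD links, which reduces the number of fibres to $O(N)$. Their key demand is
$$K_{\rm dem}=T(N-1)S_{\rm key}\left(1+\frac{PN}{B}\right) \tag{1}$$
bits per second. Here $T$ is the transaction rate, $B$ the block size, $P$ the number of consensus rounds and $S_{\rm key}$ the tag length. Batching removes the per-transaction term. It leaves a cost of $N(N-1)S_{\rm key}$ for every round, which limits how quickly successive decisions can be made.

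We show that this quadratic cost can be avoided. Put
$$\lambda=\log_2\frac{N^2}{\epsilon},\qquad \Gamma(n)=\frac{n(n-1)}{n-1-f}.$$
Our contributions are as follows.

**1) Relayed short-tag authentication.** One all-to-all exchange costs at most $\Gamma(N)\lambda+O(N^{3/2}\sqrt\lambda+N^2)$ key bits. The adversary may be unbounded, control the network and corrupt nodes adaptively.

**2) Matching lower bounds.** Every protocol needs $\Gamma(N)(\log_2(1/\epsilon)-1)$ bits per exchange. If only $n\ge N-f$ nodes respond, both bounds hold with $\Gamma(n)$. Every protocol that authenticates in a single step needs $N(f+1)(\log_2(1/\epsilon)-1)$ bits.

**3) A ledger with near-optimal key demand.** A fault-free confirmation costs two exchanges, whatever the block size. Under Byzantine faults, the amortized cost is $O(N\lambda+N^2)$, or $O(N\lambda)$ for static corruptions. Full-length tags cost $\Theta(N^2\lambda)$.

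Section II reviews earlier work and Section III presents the architecture. Sections IV and V analyse its security and key cost, and Section VI concludes.

## II. Preliminaries and Related Work

### A. Key Demand of Quantum-Secured Ledgers

Kiktenko et al. [3] demonstrated a blockchain with pairwise QKD authentication. QDBFT [4], like [2], attaches one full-length tag per receiver to each consensus message. Circular quantum Byzantine agreement [5] tolerates more faults with the help of a certificate authority, and uses $N^2-N$ quantum digital signatures per decision. Signature-free protocols such as Simple-IT [6] assume authenticated links and use all-to-all rounds. With information-theoretic authentication, each of these spends $\Omega(N^2\log(1/\epsilon))$ key bits per decision. Moving the links to a random committee still costs order $N\lambda^2$, since the committee needs $\Theta(\lambda)$ members.

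### B. Short Tags and Authentication Bounds

The principle that many weak tags add up to a strong one appears in multicast authentication [7] and in multiparty computation [8]. Progressive MACs accumulate short tags over successive packets [9]. The closest work is [10], which shortens the tags that users attach to transactions because a forger must fool several validators. It observes that its approval rule would leave only one tag to guess at $N=3f+1$. Tolerating faults through disjoint paths goes back to Dolev [11].

We shorten the tags on every link, including those that carry the votes and relayed reports, and we do so at $N=3f+1$. We must also account for hash keys, which become unsafe after one successful forgery [12].

Our lower bounds extend the hypothesis-testing method of Maurer [13]. Two-party interactive bounds are given in [14], and multi-receiver codes are studied in [15]. We know of no earlier determination of the key cost for a Byzantine network.

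## III. Blockchain with Relayed Short-Tag Architecture

### A. Scheme Design

There are $N\ge3f+1$ nodes, with $f\ge1$.

**1) Physical layer.** As in [2], twin-field QKD through an untrusted central station gives each pair of nodes a key stream. We treat the streams as independent, uniform and secret. The composable QKD error adds to our error bounds, and key spent on QKD post-processing is deducted from the supply.

**2) Authentication layer.** A common clock divides time into *ticks*. In each tick, every node sends one packet of at most $\ell$ bits to all peers, with an $s$-bit tag for each peer. For an integer $\theta\ge1$, set
$$\Lambda=\theta(N-1-f),\quad W=2\theta,\quad s=4+\lceil\lambda/\Lambda\rceil,\quad b=s+4+\lceil\log_2\ell\rceil. \tag{2}$$

**3) Consensus layer.** The ledger uses only the messages that the authentication layer delivers. It needs no signatures and no hash chain.

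### B. Implementation

**Phase 1: Key Scheduling and Tagging**

Each directed link has $W$ *lanes*, and tick $t$ uses lane $t\bmod W$. An *epoch* lasts $2bW$ ticks. In each epoch, every lane receives a fresh hash key $(\alpha,\beta)\in GF(2^b)^2$. Every tick also uses a fresh $s$-bit pad $\rho$. A directed link therefore spends $s+1$ key bits per tick on average, whatever the traffic. Any $W$ consecutive ticks use $W$ different hash keys.

Encode a packet $\Pi$ injectively as the polynomial $P_\Pi(x)=x^{|\Pi|}+\sum_{a=1}^{|\Pi|}\Pi_a x^{a-1}$. Its tag is
$$\tau=[\beta P_\Pi(\alpha)]_s\oplus\rho, \tag{3}$$
where $[\cdot]_s$ keeps the first $s$ bits.

The receiver examines only the first packet that arrives on a link in a tick. It accepts the packet if the lane is open and the tag is correct. A wrong tag closes the lane until the epoch ends.

**Phase 2: Posting and Relaying**

At tick $u$, node $j$ may *post* one message $m$. We call a triple $\gamma=(j,u,m)$ a *claim*. For each peer $k$ and each claim with $j\ne i$, node $i$ keeps a counter $e_{ki}(\gamma)$, initially zero. The packets of node $k$ list claims together with values:

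- Its own claim $(k,u,m)$ is listed with value $\infty$ in ticks $u,\dots,u+W-1$.
- A claim $(j,u,m)$ of another node is listed with the current value of $e_{jk}(\gamma)$, if positive, in ticks $u+1,\dots,u+W$.

Receivers ignore entries outside these windows and posts above a fixed length. They also ignore a packet that repeats a claim or lists two posts of its sender for one tick.

When $i$ accepts a packet from $k$, it raises $e_{ki}(\gamma)$ **by one** for every listed claim whose value exceeds $e_{ki}(\gamma)$. One forged packet can thus add only one unit of evidence to a claim.

**Phase 3: Delivery**

Node $i$ *delivers* $\gamma=(j,u,m)$ as soon as
$$\min_{C}\ \sum_{k\notin C\cup\{i\}}e_{ki}(\gamma)\ \ge\ \Lambda, \tag{4}$$
where $C$ ranges over sets of $f$ nodes other than $i$ and $j$. In other words, $i$ discards the $f$ strongest relays and adds up the rest.

**Phase 4: Block Finalization**

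In every tick, a node posts the list of all consensus messages it has issued so far, so lost messages are repeated. We assume a finite lifetime of $t_{\max}$ ticks and bounded transaction data. A bound $\ell$ then exists, and it affects only the epoch length.

An *ordering service*, specified in Appendix B, runs in the background. It puts the items that nodes submit into one common sequence. A *slot* begins at every tick $r$:

1. At time $r$, each node broadcasts a batch containing its own transactions that are not yet in its ledger.
2. At time $r+\theta+1$, it broadcasts a vote. The vote is the vector of all $N$ batches if they have arrived, and $\bot$ otherwise. It also submits the item $(r,\text{vote},\text{own batch})$ for ordering.
3. On receiving the same vote $x\ne\bot$ from all $N$ nodes, it fixes block $r$ to be $x$.
4. Otherwise, it waits until the ordered sequence first contains slot-$r$ items from $N-f$ distinct nodes, counting each node's first item. If more than half of them vote for one $x\ne\bot$, block $r$ is $x$. If not, block $r$ consists of all batches ordered up to that point.

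Blocks are executed in slot order, skipping repeated or invalid transactions. The unanimous fast path is a standard device [16].

## IV. Security Analysis

### A. Threat Model

**1) External adversary.** The adversary has unbounded computing power. It reads all packets and may drop, alter or inject them.

**2) Internal adversary.** It may also corrupt up to $f$ nodes adaptively, learning all their keys. A node is *honest* if it is never corrupted.

Safety needs no further restriction on the adversary. For liveness we assume partial synchrony [17]: the key pools are stocked, and from some unknown time onward, packets between honest nodes arrive within their tick without interference. Let $G$ be the start of the next epoch. From $G$ on, all lanes between honest nodes are open.

### B. Resistance to Forgery

A packet accepted on a link between honest nodes is *forged* if it differs from the one sent in that tick. A hash key is *broken* if a forged packet is accepted under it.

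**Lemma 1.** *For any fixed set $F$ of hash keys, all keys in $F$ are broken with probability at most $p^{|F|}$, where $p=\frac{17}{16}2^{-s}$.*

The proof is in Appendix C.

**Lemma 2.** *Fix a tick $u$. Except with probability $\epsilon$, no honest node delivers a claim $(j,u,m)$ that an honest node $j$ did not post.*

*Proof.* Suppose honest $i$ delivers such a claim $\gamma$. For each honest $k\ne j$, let $a_k$ count the forged packets on link $j\to k$ in ticks $u,\dots,u+W-1$. For each honest $k\notin\{i,j\}$, let $a'_k$ count those on link $k\to i$ in ticks $u+1,\dots,u+W$.

Genuine packets of $j$ never list $\gamma$, so $e_{jk}(\gamma)\le a_k$. Genuine packets of $k$ therefore list values of at most $a_k$. They can raise $e_{ki}(\gamma)$ only while it is below $a_k$, and hence at most $a_k$ times. It follows that $e_{ki}(\gamma)\le a_k+a'_k$.

Apply (4) with a set $C$ containing all corrupted nodes. This gives at least $\Lambda$ forged packets, under distinct hash keys. These keys belong to a set determined by $(i,j,u)$, of size
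$$(2N-3)W\le6\Lambda,$$
where the inequality uses $3f\le N$. By Lemma 1, the probability of this event is at most
$$\binom{6\Lambda}{\Lambda}p^{\Lambda}\le\left(\frac{6^6}{5^5}\cdot\frac{17}{16}\,2^{-s}\right)^{\Lambda}\le2^{-(s-4)\Lambda}\le\frac{\epsilon}{N^2}.$$
A union bound over $(i,j)$ completes the proof. ∎

### C. Resilience to Internal Adversaries

**Lemma 3.** *Suppose $n\ge N-f$ nodes are honest, and put $w_n=\lceil\Lambda/(n-1-f)\rceil$. A post made by an honest node at tick $u\ge G$ is delivered by all its honest peers within $w_n+1$ ticks. Moreover, $w_N=\theta$ and $w_n\le2\theta$.*

*Proof.* We have $n-1-f\ge N-1-2f\ge(N-1-f)/2$, so $w_n\le W$.

Let $j$ be the poster and let $1\le w\le W$. At the start of tick $u+w$, every honest $k\ne j$ has $e_{jk}\ge w$. By induction on $w$, an honest receiver $i$ has $e_{ki}\ge w$ for every honest peer $k$ at the end of that tick. Discarding $f$ relays leaves at least $n-1-f$ of these counters. Hence (4) holds for $w=w_n$. ∎

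The consensus layer thus sees authenticated links with delay $D=2\theta+1$ after $G$. If all nodes are honest, the delay is $\theta+1$.

**Theorem 1.** *Except with probability $t_{\max}\epsilon$, the following hold.*

*(a) Honest nodes agree on every block, and no forged transaction is attributed to an honest node.*

*(b) If all nodes are honest, transactions submitted after time $G+O(D)$ are confirmed within $2(\theta+1)$ ticks.*

*(c) With up to $f$ faults, any $L$ successive confirmations after $G$ take $O((L+f)D)$ ticks in total.*

*Proof.* By Lemma 2, we may assume that no false claim about an honest node is ever delivered. We use the properties of the ordering service in Lemma 4 (Appendix B).

(a) Step 4 gives the same block at all honest nodes. If an honest node fixes $x$ in step 3, then every honest node voted $x$. Any $N-f$ nodes then include at least $N-2f>(N-f)/2$ votes for $x$, so step 4 also gives $x$.

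A vector chosen in either step has more than $f$ votes. Some honest voter therefore received each of its batches from the stated sender. Ordered batches are authentic by Lemma 4.

(b) Every slot starting after $G$ ends in step 3 after two delays. Earlier slots are settled by time $G+O(D)$, by Lemma 4.

(c) Let honest $j$ submit a transaction at time $r\ge G$. Let $r'$ be the end of the first view with an honest leader that begins at or after $r+4D$. By Lemma 4, the slot-$r$ item of $j$ has been ordered by time $r'$. It therefore precedes all honest items of slot $r'$.

If block $r'$ consists of ordered batches, it contains the transaction. If it is a voted vector, it contains $j$'s batch for slot $r'$, which includes the transaction unless an earlier block does. All slots up to $r'$ are settled by the end of the first honest-leader view beginning at or after $r'+4D$.

Each confirmation therefore spans $O(1)$ views with honest leaders. Among $V$ consecutive views, at most $V/3+f$ have corrupted leaders. Thus $L$ confirmations span $V\le O(L)+V/3+f$ views, and each view lasts $6D$ ticks. ∎

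We omit the key-disclosure phase of [2], because disclosed keys cannot convince an auditor who holds no secret. A forger can invent transactions, draw its own keys, compute the tags and disclose those keys. The resulting record has the same distribution as a genuine record of those transactions. An auditor with authenticated links can instead accept a ledger prefix reported by $f+1$ nodes.

## V. Performance Analysis

### A. Analytical Modeling Framework

Batching and pipelining can make the key cost per transaction arbitrarily small. We therefore measure the key per *sequential* step, which is the key rate multiplied by the latency.

In *exchange* $r$, each node receives an input at tick $t_r$, where $t_1<\dots<t_{L+1}$. In the *reference run*, $n\ge N-f$ nodes are live, the others are silent, and there is no tampering. A protocol must meet two conditions.

- **Progress.** In the reference run, with probability at least $1-\delta$, all live nodes deliver one another's exchange-$r$ inputs before $t_{r+1}$.
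- **Soundness.** Under any attack, an honest node delivers a wrong exchange-$r$ input for an honest node with probability at most $\epsilon$.

A protocol may use private and public coins, arbitrary classical interaction, and a bounded number of key bits per tick. Let $\kappa$ be the expected number of key bits read from the streams between live nodes in the reference run. A bit read at both ends counts once. Put
$$d=(1-\delta)\log_2(1/\epsilon)-1.$$

**Theorem 2.**

*(a) With $\theta=\lceil\sqrt{\lambda/N}\rceil$, Phases 1–3 achieve $\delta=0$ and, averaged over whole epochs,*
$$\kappa/L\le\Gamma(n)\lambda+16N^{3/2}\sqrt\lambda+24N^2. \tag{5}$$

*(b) Every protocol has $\kappa/L\ge\Gamma(n)\,d$, even if corruptions are static.*

*(c) If $n=N$ and each exchange is delivered within its first tick, then $\kappa/L\ge N(f+1)\,d$.*

*Proof.* Parts (b) and (c) are derived in Appendix A. For (a), soundness is Lemma 2. By Lemma 3, an exchange costs $n(n-1)(s+1)(w_n+1)$ bits. Since $\Lambda\ge\theta N/2$ and $\Lambda/(n-1-f)\le2\theta$,
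$$(s+1)(w_n+1)\le\left(\frac\lambda\Lambda+6\right)\left(\frac{\Lambda}{n-1-f}+2\right)\le\frac{\lambda}{n-1-f}+\frac{4\lambda}{\theta N}+12\theta+12.$$
The last three terms sum to at most $16\sqrt{\lambda/N}+24$. ∎

For $\delta=0$, the ratio of the bounds in (a) and (b) tends to one when $\log(1/\epsilon)/N\to\infty$. A single protocol achieves this for every $n$ without knowing $n$.

**Theorem 3.**

*(a) In fault-free operation, the ledger spends at most twice the bound (5), with $n=N$, per confirmation. Any ledger that authentically confirms a transaction from every node needs at least $\Gamma(N)\,d$ bits per confirmation.*

*(b) With up to $f$ faults, $L$ successive confirmations after $G$ cost $O((L+f)(N\lambda+N^2))$ bits.*

*(c) Suppose the corrupted set is fixed before a public random committee is drawn. Then a variant costs $O(N\lambda)$ bits per exchange and $O((L+f)N\lambda)$ bits for $L$ confirmations, for every $N$.*

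*Proof.* The upper bounds in (a) and (b) follow from Theorem 1, because each tick costs $N(N-1)(s+1)$ bits. A ledger as in (a) is an exchange protocol, so Theorem 2(b) applies to it. Part (c) is proved in Appendix D. ∎

To obtain total error $\epsilon$ over the ledger's lifetime, add $\log_2t_{\max}$ to $\lambda$. The ratio in (a) still tends to two if $\log t_{\max}=o(\log(1/\epsilon))$. Part (c) is optimal up to a constant factor whenever $\epsilon\le1/N$.

### B. Numerical Comparison

Table I evaluates the formulas for $\theta=1$, where a fault-free exchange takes two ticks and costs $2N(N-1)(s+1)$ bits. The column for full-length tags is $N(N-1)\log_2(1/\epsilon)$, which omits their hash keys.

**Table I. Key bits per fault-free exchange.**

| $N,\ f$ | $\epsilon$ | $s$ | Full-length tags | One-tick lower bound | This work | General lower bound |
|---|---|---|---|---|---|---|
| 20, 6 | $2^{-64}$ | 10 | 24,320 | 8,820 | **8,360** | 1,841 |
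| 20, 6 | $2^{-128}$ | 15 | 48,640 | 17,780 | **12,160** | 3,712 |
| 100, 33 | $2^{-64}$ | 6 | 633,600 | 214,200 | **138,600** | 9,450 |
| 100, 33 | $2^{-128}$ | 7 | 1,267,200 | 431,800 | **158,400** | 19,050 |

In every row, the protocol uses less key than any one-tick scheme can.

For 20 nodes at a radius of 50 km, [2] reports 303 transactions per second with $B=2500$, $P=3$ and $S_{\rm key}=64$. By (1), this corresponds to a supply of about $3.77\times10^5$ bit/s, and one block costs 3,112,960 bits.

With error $2^{-64}$ per tick, our block costs 16,720 bits, about 186 times less. The same supply covers about 22.5 sequential blocks per second, or $5.6\times10^4$ transactions per second at that block size. A factor 64 of this gain comes from standard batching and the fast path. The remaining factor 2.9 comes from the new authentication layer.

### C. Evaluation and Discussion

These figures are key budgets and do not measure throughput. We have not optimized classical traffic, which relaying and repeated posts increase substantially. Key consumption follows a fixed schedule, so an attacker cannot accelerate it.

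Two gaps remain. The ledger's upper and lower bounds differ by a factor two. Also, for adaptive corruptions and $N\gg\lambda$, we do not know whether the additive $N^2$ term in (5) is necessary. The committee variant removes that term only for static corruptions, and its constants are large.

## VI. Conclusion

Authenticating an all-to-all round among $3f+1$ nodes costs $(\tfrac32+o(1))N\log_2(1/\epsilon)$ key bits as $\epsilon\to0$. Short relayed tags attain this cost, and no protocol with pairwise keys improves on it. At high security levels, a QKD-secured ledger can therefore have a key demand that is linear in the number of nodes and independent of the transaction rate.

## Appendix A: Derivation of the Lower Bounds

Fix all inputs of the reference run to $0$, and condition throughout on any public coins. We use one consequence of the data-processing inequality for relative entropy:
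$$P(E)\ge1-\delta\ \text{ and }\ Q(E)\le\epsilon\quad\Longrightarrow\quad \mathrm{KL}(P\|Q)\ge d. \tag{6}$$

### Proof of Theorem 2(b)

Fix a live node $i$ and a set $C$ of $f$ other live nodes. Let $R$ be the remaining $n-1-f\ge1$ live nodes. Define the following independent variables:

- $X$, the streams between $i$ and $R$;
- $Z$, all streams and coins held by $C$;
- $Y_i$ and $Y_R$, the remaining streams and coins of $i$ and of $R$.

List the transmissions as $M=(M_1,M_2,\dots)$, tick by tick and in a fixed order of senders. A transmission of $i$ is a function of $(X,Z,Y_i,M_{<a})$. One from $R$ is a function of $(X,Z,Y_R,M_{<a})$, and one from $C$ is a function of $(Z,M_{<a})$. Conditioning on a transcript thus constrains $Y_i$ and $Y_R$ separately. They remain independent given $(X,Z,M_{<a})$.

Consider two attacks on exchange $r$. In both, the adversary cuts off the silent nodes, corrupts $C$, and runs $C$ as in the reference run. Let $P$ denote the reference law and $Q$ the law under attack.

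**Impersonating $i$.** Node $i$ receives input $1$ at $t_r$. During exchange $r$, the adversary replaces each transmission of $i$ by a sample from $P(M_a\mid Z,M_{<a})$.

Compare $P$ and $Q$ on $(X,Z,Y_R)$ and the transcript before $t_{r+1}$. Only the conditional laws of the replaced transmissions differ. Under $P$, those laws equal $P(M_a\mid X,Z,M_{<a})$, by the independence above. The chain rule gives
$$\mathrm{KL}(P\|Q)=\sum_{a\text{ sent by }i\text{ in exchange }r}I(X;M_a\mid Z,M_{<a}).$$
Let $E$ be the event that a fixed node of $R$ delivers $0$ for $i$. Progress gives $P(E)\ge1-\delta$, and soundness gives $Q(E)\le\epsilon$. By (6), the sum is at least $d$.

**Impersonating $R$.** Now the nodes of $R$ receive input $1$, and their transmissions are replaced in the same way. Let $E$ be the event that $i$ delivers $0$ for a fixed node of $R$. Comparing the laws with $Y_i$ in place of $Y_R$ shows that the corresponding sum over transmissions of $R$ is also at least $d$.

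The two sums involve disjoint transmissions. Adding them over all exchanges gives
$$2Ld\le I(X;M\mid Z)\le I(X;M\mid Z,Y_i,Y_R)\le H(M\mid Z,Y_i,Y_R).$$
The middle inequality holds because $X$ is independent of $(Z,Y_i,Y_R)$.

Once $(Z,Y_i,Y_R)$ is fixed, the run is a decision tree on the uniform bits of $X$. The entropy of its leaf equals its expected depth. Let $\kappa_{ik}$ be the expected number of bits read from the stream of $\{i,k\}$. Then
$$\sum_{k\in R}\kappa_{ik}\ge2Ld.$$

For a uniformly chosen $C$, each live $k\ne i$ belongs to $R$ with probability $(n-1-f)/(n-1)$. Average over $C$ and sum over $i$, which counts every stream twice. This yields
$$2\kappa\,\frac{n-1-f}{n-1}\ge2nLd,$$
as claimed. ∎

### Proof of Theorem 2(c)

Let $K$ denote all streams and $\mathcal T$ the transcript before tick $t_r$. Let $U=(U_1,\dots,U_N)$ be the transmissions in that tick. Given $(K,\mathcal T)$, the coins of distinct nodes are independent, and hence so are the $U_j$.

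Fix a sender $j$ and $f+1$ other nodes. Write $V_1,\dots,V_{f+1}$ for their streams and coins. To attack the $a$-th of these nodes, corrupt the first $a-1$ and give $j$ input $1$. The other transmissions $U_{-j}$ do not depend on this input. Replace $U_j$ by a sample from $P(U_j\mid V_{<a},\mathcal T,U_{-j})$. By (6),
$$I(V_a;U_j\mid V_{<a},\mathcal T,U_{-j})\ge d.$$
The chain rule and the conditional independence now give
$$(f+1)d\le I(V_1,\dots,V_{f+1};U_j\mid\mathcal T,U_{-j})\le H(U_j\mid\mathcal T,U_{-j})-H(U_j\mid K,\mathcal T).$$
Summed over $j$, the right side is at most
$$H(U\mid\mathcal T)-H(U\mid K,\mathcal T)=I(K;U\mid\mathcal T).$$
Summing over exchanges gives $LN(f+1)d\le I(K;M)$. The decision-tree argument above gives $I(K;M)\le\kappa$. ∎

## Appendix B: Specification of the Ordering Service

The service is a clock-driven form of Simplex [18] and Simple-IT [6]. We claim no novelty for it.

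We use Bracha's reliable broadcast [19], which has the following properties for $N>3f$. Honest nodes never receive different values in one instance, and for an honest sender they receive only its value. An honest broadcast at time $t$ reaches all honest nodes by $\max(t,G)+3D$. A value received by one honest node at time $t$ reaches all by $\max(t,G)+2D$.

Items are submitted by reliable broadcast. View $v\ge1$ starts at time $6Dv$, and its leader is node $v\bmod N$. View $0$ is accepted initially.

1. At the start of view $v$, the leader takes its latest accepted view $u<v$. If all views in between are marked, it reliably broadcasts $(u,I)$, where $I$ lists all items it has received.
2. A node *accepts* $v$ once it has received this proposal and all items in $I$, has accepted $u<v$, and has marked all views in between.
3. At time $6Dv+3D$, it votes COMMIT if it has accepted $v$, and SKIP otherwise.
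4. It sends READY for $v$ on $N-f$ SKIP votes or $f+1$ READY messages. It *marks* $v$ on $2f+1$ READY messages.
5. On $N-f$ COMMIT votes for an accepted view, it outputs the items along that view's chain of parents, oldest first and without repetition.

**Lemma 4.** *Honest outputs are prefixes of one sequence, and items attributed to honest nodes are authentic. Suppose a view with an honest leader starts at or after $\max(t,G)+3D$. Then all honest items submitted by time $t$ are output by all honest nodes within that view.*

*Proof.* An honest mark requires that some honest node saw $N-f$ SKIP votes. Any two sets of $N-f$ nodes share an honest node, so a committed view is never marked. The chain of every later accepted view therefore passes through it. Proposals are unique and items are authentic by reliable broadcast. This proves the first statement.

If one honest node marks a view at time $t'$, then $f+1$ honest nodes have sent READY. All honest nodes then mark it by $\max(t',G)+2D$. The same bound holds if all honest nodes have voted SKIP by $t'$. Acceptance also spreads within this bound, since it depends only on marks and reliable broadcasts.

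Let $v$ be the view in the second statement. For each earlier view, by time $6Dv-3D$ either some honest node has accepted it or all have voted SKIP. So at time $6Dv$, the leader has accepted or marked every earlier view. It has also received all the items in question, and it proposes them. Every honest node accepts by $6Dv+3D$ and outputs by $6Dv+4D$. ∎

## Appendix C: Security Bound of the Short Tags

We prove Lemma 1. The *trial* of a hash key is the first examination under it of a pair $(\Pi',\tau')$ that differs from the pair $(\Pi,\tau)$ sent, while both endpoints are uncorrupted. A failed trial closes the lane for the rest of the key's lifetime. A key can therefore be broken only if its trial succeeds.

Consider the history of all packets, all acceptance decisions and all secrets revealed by corruption. Up to a key's trial, this history is independent of $(\alpha,\beta)$. Indeed, each tag is masked by its own pad, and every pair examined so far under this key was accepted regardless of its value.

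If $\Pi'=\Pi$, the trial fails. Otherwise, success requires
$$[\beta\,(P_\Pi-P_{\Pi'})(\alpha)]_s=\tau\oplus\tau'.$$
The polynomial is nonzero and has degree at most $\ell$. It vanishes at $\alpha$ with probability at most $\ell2^{-b}\le2^{-s}/16$. When it does not vanish, the left side is uniform.

Each trial thus succeeds with probability at most $p$, conditioned on everything before it. Multiplying over the trials of the keys in $F$, in the order in which they occur, gives $p^{|F|}$. ∎

## Appendix D: The Committee Variant

We prove Theorem 3(c). Put $c=\lceil80\lambda\rceil$. If $c\ge N$, then $N^2=O(N\lambda)$ and the main protocol suffices.

Otherwise, draw a uniform committee of $c$ nodes. Use only links with an endpoint in the committee, let only members relay, and set $W=1$ and $s=7$. Put $g=\lfloor2c/5\rfloor$ and $h=\lceil c/10\rceil$. Node $i$ delivers a claim of $j$ when $e_{ki}=1$ for at least $g+h$ members $k\notin\{i,j\}$.

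Fewer than one third of all nodes are corrupted. By Hoeffding's inequality for sampling without replacement [20], more than $g$ members are corrupted with probability at most
$$\exp\!\left(-2c\left(\tfrac25-\tfrac13\right)^2\right)\le2^{-\lambda}.$$
Assume this does not happen.

Since $c\ge20$, there are at least $c-g-2\ge g+h$ honest members other than $i$ and $j$. Honest posts are therefore delivered in two ticks after $G$.

A false delivery requires $h$ honest members, each with a broken key on $j\to k$ or on $k\to i$. For fixed $(i,j,u)$, Lemma 1 bounds its probability by
$$\binom ch(2p)^h\le(20\,\mathrm{e}\,p)^h\le2^{-h}\le2^{-8\lambda},$$
where $p=17/2048$. The total error per tick is at most $2^{-\lambda}+N^22^{-8\lambda}\le\epsilon$.

At most $2cN$ directed links spend 8 bits per tick. An exchange therefore costs at most $32cN=O(N\lambda)$ bits. The proof of Theorem 1 applies with both delays equal to two ticks. ∎
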